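\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\FF{{\mathbf F}}
\def\AAA{{\mathbf A}}
\def\PP{{\mathbf P}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Div}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Ordinary varieties and the second jumping number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 13A35; Secondary 14F18, 14F30.}

\begin{abstract}
Musta\c{t}\u{a} proved that the conjectural equality of multiplier ideals and test
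ideals at a dense set of primes implies the weak ordinarity conjecture. We reach the
same conclusion from either of two much more limited statements. The first is that
the \emph{second} $F$-jumping number equals the second jumping number for infinitely
many primes. This is needed only for products of three multilinear forms over $\ZZ$
whose jumping numbers in $(0,1]$ are $2/3$ and $1$. The other is an inequality: for
isolated hypersurface singularities in $N$ variables, each $F$-threshold is within
$o(N)/p$ of its limit for infinitely many primes $p$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to find out how little of the following conjecture of
Musta\c{t}\u{a} and Srinivas \cite{MS} is needed in order to recover all of it. The
definitions are reviewed in \S 2.

\begin{conjecture}\label{conj1}
Let $\fra$ be a nonzero ideal on a smooth, irreducible variety $Y$ over an
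algebraically closed field $k$ of characteristic zero. For every model of $(Y,\fra)$
over a finitely generated $\ZZ$-algebra $A\subset k$, the closed points $s\in\Spec A$
such that
$$\cJ(Y,\fra^{\lambda})_s=\tau(Y_s,\fra_s^{\lambda})\quad\text{for all }\lambda\in\RR_{\geq 0}$$
form a dense set.
\end{conjecture}

Its global counterpart, also from \cite{MS}, is known as the weak ordinarity conjecture.

\begin{conjecture}\label{conj2}
Let $X$ be a smooth, irreducible projective variety of dimension $n$ over $k$. For
every model of $X$ over a finitely generated $\ZZ$-algebra $A\subset k$, the closed
points $s\in\Spec A$ such that Frobenius acts bijectively on $H^n(X_s,\cO_{X_s})$
form a dense set.
\end{conjecture}

By \cite{MS}, Conjecture~\ref{conj2} implies Conjecture~\ref{conj1}, and the converse
is the main theorem of \cite{Mu}. Bhatt, Schwede and Takagi \cite{BST} extended this
equivalence to singular ambient varieties, and to the comparison between Du Bois and
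$F$-injective singularities. Further consequences of Conjecture~\ref{conj2} are given
in \cite{Ta} and \cite{St}; for a recent special case of Conjecture~\ref{conj1}, see
\cite{Sh}. The proof in \cite{Mu} applies Conjecture~\ref{conj1} to a product of
quadrics, at the last of its jumping numbers in $(0,1]$. The number of these jumping
numbers is unbounded as $X$ varies. We show that one never has to go past the second.

A polynomial in $N$ pairs of variables $(x_i,y_i)$ is a \emph{multilinear form} if it
is homogeneous of degree one in each pair. We say that
$f\in\ZZ[x_1,y_1,\ldots,x_N,y_N]$ is \emph{admissible} if it is a product of three
nonzero multilinear forms and the pair $\big((\PP^1_{\QQ})^N,\Div(f)\big)$ is log
canonical. By Lemma~\ref{multiplier} below, every such $f$ satisfies
\begin{equation}\label{eq_mult}
\cJ(f^{\lambda})=\left\{
\begin{array}{cl}
(1), & \text{if }\,0\leq\lambda<2/3;\\[1mm]
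(x_1,y_1)\cdots(x_N,y_N), & \text{if }\,2/3\leq\lambda<1,
\end{array}\right.
\end{equation}
so its first two jumping numbers are $2/3$ and $1$. We write $f_p$ for the reduction
of $f$ modulo $p$.

\begin{theorem}\label{main}
Each of the following statements implies Conjecture~\ref{conj2}, and is therefore
equivalent to both conjectures.
\begin{enumerate}
\item[(i)] For every admissible $f$, the second $F$-jumping number of $f_p$ is equal
to $1$ for infinitely many primes $p$.
\item[(ii)] For every admissible $f$, we have $x_1\cdots x_N\in\tau(f_p^{1-1/p})$ for
infinitely many primes $p$.
\end{enumerate}
\end{theorem}

The comparison for the \emph{first} jumping number is the conjecture that the
$F$-pure threshold equals the log canonical threshold for infinitely many $p$
\cite[Conjecture~3.6]{MTW}. We do not know whether it already implies
Conjecture~\ref{conj2}; see Remark~\ref{rem_first}.

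Our second result replaces the equality in Conjecture~\ref{conj1} by an estimate. Let
$h\in\ZZ[z_1,\ldots,z_N]$ be nonzero and vanish at the origin, and let $J$ be an ideal
such that $J_{\QQ}$ is $(z_1,\ldots,z_N)$-primary. As in \cite{MTW}, put
$$\lambda^J(h)=\min\{\lambda\mid\cJ(h^{\lambda})\subseteq J_{\QQ}\},\qquad
c^J(h_p)=\min\{\lambda\mid\tau(h_p^{\lambda})\subseteq J_p\}.$$
Conjecture~\ref{conj1} predicts that the $F$-threshold $c^J(h_p)$ equals
$\lambda^J(h)$ for infinitely many $p$. By \cite{HY} and \cite[Theorem~B]{MZ}, we have
$0\leq\lambda^J(h)-c^J(h_p)\leq C/p$ for some constant $C$ and all $p\gg 0$. Standard
facts on Bernstein--Sato polynomials allow one to take $C=N$
(Remark~\ref{rem_linear}). Any improvement in the order of growth of this constant,
even along a sequence of primes depending on $h$ and $J$, would settle both
conjectures.

\begin{theorem}\label{main2}
Suppose that there is a function $C\colon\ZZ_{>0}\to\RR_{\geq 0}$ with
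$\liminf_{N\to\infty}C(N)/N=0$ and with the following property. For all $h$ and $J$
as above such that the origin is the only singular point of
$V(h)\subset\AAA^N_{\QQ}$, we have
$$\lambda^J(h)-c^J(h_p)\leq\frac{C(N)}{p}$$
for infinitely many primes $p$. Then Conjecture~\ref{conj2} holds, and hence so does
Conjecture~\ref{conj1}.
\end{theorem}

In particular, Conjecture~\ref{conj1} follows from its special case of isolated
hypersurface singularities defined over $\QQ$.

Let us sketch the arguments. Given $X$, we embed a modification of it in a product
$W$ of projective lines. Following \cite{Mu}, we pass to a union $G$ of general
hypersurfaces containing this modification. The degree $d$ of $G$ in each pair of
variables is large, and the main step is to bring it down to three. We replace each
pair by $d$ copies, polarize the equation of $G$ to a multilinear form, and tie the
copies together by a chain of $2\times 2$ determinants. Each copy then occurs three
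times, and we check that log canonicity and the relevant Frobenius action both
survive. (The analogous device for Boolean formulas is well known, see \cite{To}.)
Passing to a top exterior power, a familiar step in questions on ordinary reduction
(cf.\ \cite{Og}), gives a single local cohomology class that detects all large primes
at which $X$ fails to be weakly ordinary. This proves Theorem~\ref{main}. For
Theorem~\ref{main2} we amplify the resulting defect by a Thom--Sebastiani sum. This
works for the primes in one residue class, and a randomly chosen diagonal summand
takes care of all the others.

\section{Proof of the main result}

We first fix notation and collect the facts that we use. Let $f$ be a nonzero
polynomial over $\QQ$, and let $\pi$ be a log resolution of $\Div(f)$, with relative
canonical divisor $K_{\pi}$. The multiplier ideals of $f$ are
$$\cJ(f^{\lambda})=\pi_*\cO(K_{\pi}-\lfloor\lambda\,\pi^*\Div(f)\rfloor),$$
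see \cite[Chapter~9]{Laz}. For a polynomial $g$ over $\FF_p$, let $(g)^{[1/p^e]}$ be
the smallest ideal $J$ with $g\in J^{[p^e]}$. The test ideal $\tau(g^{\lambda})$ is
$(g^{\lceil\lambda p^e\rceil})^{[1/p^e]}$ for $e\gg 0$, see \cite{BMS2}. The values
of $\lambda$ at which these two families of ideals drop are the jumping numbers and
the $F$-jumping numbers, respectively. By \cite[Lemma~2.1]{BMS1},
\begin{equation}\label{eq_tau}
\tau(g^{a/p})=(g^a)^{[1/p]}\quad\text{for all }a\in\ZZ_{\geq 0}.
\end{equation}
If $f$ has integer coefficients and $\lambda$ is fixed, then by \cite{HY},
\begin{equation}\label{eq_HY}
\tau(f_p^{\lambda})=\cJ(f^{\lambda})_p\quad\text{for }p\gg 0.
\end{equation}

For a polynomial ring $R=\ZZ[z_1,\ldots,z_M]$ we put
$$E=R_{z_1\cdots z_M}\Big/\sum_i R_{z_1\cdots\widehat{z_i}\cdots z_M}.$$
This $R$-module has a $\ZZ$-basis given by the monomials with all exponents negative.
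Let $F$ be the map on $E_p=E/pE$ induced by taking $p$-th powers. Since Frobenius is
flat on $R/pR$, we have $\Ann F(\xi)=(\Ann\xi)^{[p]}$ for $\xi\in E_p$. Together with
(\ref{eq_tau}), this gives the following form of Fedder's criterion (cf.\ \cite{Fe},
\cite[\S 2]{MTW} and \cite{Mu}):
\begin{equation}\label{eq_Fedder}
g^aF(\xi)=0\quad\Longleftrightarrow\quad\tau(g^{a/p})\cdot\xi=0.
\end{equation}

If $B$ is an effective Cartier divisor on a projective $\FF_p$-scheme $T$, then the
$p$-th power map preserves the ideal $\cO_T(-B)$. Hence Frobenius acts on
$H^i(T,\cO_T(-B))$. This action is an $\FF_p$-linear endomorphism of a
finite-dimensional space, so bijectivity passes to stable subspaces and to quotients.
Let $X$ be a smooth projective $\QQ$-scheme of pure dimension $n$, not necessarily
geometrically connected. We call a prime $p\gg 0$ \emph{weakly ordinary} for $X$ if
Frobenius acts bijectively on $H^n(X_p,\cO_{X_p})$. All ``general'' choices below are
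made in finite-dimensional $\QQ$-vector spaces, whose rational points are Zariski
dense.

\begin{lemma}\label{multiplier}
Formula \eqref{eq_mult} holds for every admissible $f$.
\end{lemma}

\begin{proof}
Let $D$ be the divisor of $f$ on $P=(\PP^1)^N$. Let $\mu\colon T\to\AAA^{2N}$ be the
product of $N$ copies of the blow-up of $\AAA^2$ at the origin, with exceptional
divisors $T_1,\ldots,T_N$. The projection $q\colon T\to P$ makes $T$ the total space
of a sum of $N$ line bundles, and the $T_i$ are its coordinate hyperplanes. We have
$K_{\mu}=\sum_iT_i$ and $\mu^*\Div(f)=3\sum_iT_i+q^*D$.

A log resolution $\rho$ of $(P,D)$ gives, by base change along $q$, a log resolution
of $f$. Since $(P,D)$ is log canonical, the divisor
$K_{\rho}-\lfloor\lambda\rho^*D\rfloor$ is effective and $\rho$-exceptional for
$0\leq\lambda<1$. For such $\lambda$ we thus have
$$\cJ(f^{\lambda})=\mu_*\cO_T\Big((1-\lfloor 3\lambda\rfloor)\sum_iT_i\Big).$$
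This is the unit ideal if $\lambda<2/3$. Otherwise it is
$\bigcap_i(x_i,y_i)=\prod_i(x_i,y_i)$.
\end{proof}

Both of our theorems rest on the following unconditional statement, which applies to
one prime at a time.

\begin{theorem}\label{precise}
Let $X$ be a smooth projective $\QQ$-scheme of pure dimension $n\geq 1$. There are an
admissible $f\in\ZZ[x_1,y_1,\ldots,x_N,y_N]$ and an element $\xi\in E$ of multidegree
$(-3,\ldots,-3)$, with $x_1\cdots x_N\,\xi=\prod_i(x_iy_i)^{-1}$, such that
$$f_p^{p-1}F(\xi_p)=0$$
for every $p\gg 0$ that is not weakly ordinary for $X$. In particular,
$x_1\cdots x_N\notin\tau(f_p^{1-1/p})$ for all such $p$.
\end{theorem}

\begin{proof}
The last assertion follows from the others by (\ref{eq_Fedder}). Put $\ell=2n+1$ and
$W=(\PP^1_{\QQ})^{\ell}$. We begin by moving $X$ into $W$.

\begin{lemma}\label{embedding}
There are a smooth closed subscheme $Z\subset W$ of pure dimension $n$ and a morphism
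$Z\to X$ for which $H^n(X,\cO_X)\to H^n(Z,\cO_Z)$ is injective.
\end{lemma}

\begin{proof}
Let $L$ be very ample on $X$, and choose general $s_i,t_i\in H^0(X,L)$ for
$1\leq i\leq\ell$. Let $Z\subset X\times W$ be defined by the equations
$y_is_i=x_it_i$. Each equation is a general section of a globally generated line
bundle, so $Z$ is smooth of pure dimension $n$ by Bertini's theorem. The projection
$Z\to X$ is an isomorphism over the complement of $\bigcup_iV(s_i,t_i)$. Hence some
union of connected components of $Z$ maps birationally onto $X$. Since
$H^n(-,\cO)$ is a birational invariant of smooth projective varieties, we obtain the
injectivity.

It remains to see that $Z\to W$ is a closed immersion. As this map is proper, it is
enough to show that no geometric fiber contains a subscheme
$\zeta\subset X_{\overline{\QQ}}$ of length two. If one does, then for every $i$ the
images of $s_i$ and $t_i$ in the two-dimensional space $H^0(L|_{\zeta})$ are linearly
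dependent. For fixed $\zeta$, this condition on $(s_i,t_i)_i$ has codimension $\ell$,
because $L$ is very ample. The subschemes $\zeta$ form a family of dimension
$2n<\ell$, so a general choice satisfies the condition for no $\zeta$.
\end{proof}

Let $r=\ell-n$. Choose an even $e>0$ such that $\mathcal{I}_Z(e,\ldots,e)$ is globally
generated, and let $G_1,\ldots,G_r$ be the divisors of $r$ general sections of this
sheaf. Put $G=\sum_jG_j$, which has multidegree $(d,\ldots,d)$ with $d=re$ even. Any
$j$ of the $G_i$ meet in pure codimension $j$. In particular, $Y=G_1\cap\dots\cap G_r$
has pure dimension $n$, and it contains $Z$.

The pair $(W,G)$ is log canonical. Indeed, let $\sigma\colon W'\to W$ be the blow-up
along $Z$, with exceptional divisor $Z'$. We have $\sigma^*G_j=Z'+G_j'$, where the
$G'_j$ are general members of a base-point free linear system. Thus $Z'+\sum_jG_j'$
is reduced with simple normal crossings, and
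$$\sigma^*(K_W+G)=K_{W'}+Z'+\sum_jG'_j.$$

We now lower the degree from $d$ to $3$. Let $M=\ell d$ and $P=(\PP^1_{\QQ})^{M}$,
with coordinates $(x_{ij},y_{ij})$ for $1\leq i\leq\ell$ and $1\leq j\leq d$. Embed
$W$ in $P$ by repeating each coordinate $d$ times. Then $W$ is the transversal
intersection of the divisors of
$$\delta_{ij}=x_{ij}\,y_{i,j+1}-x_{i,j+1}\,y_{ij}\qquad(1\leq i\leq\ell,\ 1\leq j\leq d-1).$$
By looking at monomials we see that the restriction map
\begin{equation}\label{eq_restr}
H^0\big(P,\cO_P(1,\ldots,1)\big)\to H^0\big(W,\cO_W(d,\ldots,d)\big)
\end{equation}
is surjective, and that it remains so modulo every prime.

\begin{lemma}\label{polarization}
There is an admissible polynomial $g$ whose divisor on $P$ has the form
$D=\sum_{i,j}\Div(\delta_{ij})+B$, where $B$ is effective, does not contain $W$, and
satisfies $B|_W\geq G$.
\end{lemma}

\begin{proof}
Choose general linear forms $a_i=a_i(x_{i1},y_{i1})$ and $b_i=b_i(x_{id},y_{id})$.
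Since $d$ is even, both
$$g_1=\prod_i\prod_{j\text{ odd}}\delta_{ij}\qquad\text{and}\qquad
g_2=\prod_i\Big(a_ib_i\prod_{j\text{ even}}\delta_{ij}\Big)$$
are multilinear. The divisor of $g_1g_2$ is reduced with simple normal crossings. To
see this, fix $i$, and let $\alpha\neq\beta$ be the zeros of $a_i$ and $b_i$. The
components involving the $i$-th group of variables impose on
$(w_1,\ldots,w_d)\in(\PP^1)^d$ the $d+1$ conditions
$$\alpha=w_1,\quad w_1=w_2,\quad\ldots,\quad w_{d-1}=w_d,\quad w_d=\beta.$$
These have no common solution, and every proper subset of them is transversal.

Consider the space of multilinear forms whose restriction to $W$ is a scalar multiple,
possibly zero, of the equation of $G$, and let $g_3$ be a general element. By the
surjectivity of (\ref{eq_restr}), we have $\Div(g_3)|_W=G$. Let $g=g_1g_2g_3$, with
the factors scaled to have integer coefficients, and let
$B=\Div(g_3\prod_ia_ib_i)$. We only need to prove that $(P,D)$ is log canonical.

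The space from which $g_3$ was chosen contains the product of each $\delta_{ij}$ with
any multilinear monomial in the remaining $M-2$ pairs of variables. It therefore has
no base points outside $W$. By Bertini's theorem, $D$ is reduced with simple normal
crossings on $P\smallsetminus W$.

The divisor $B|_W$ is the sum of $G$ and of two general fibers of each projection
$W\to\PP^1$. Hence $(W,B|_W)$ is log canonical. We now use inversion of adjunction
\cite[Theorem~7.5]{Ko}: if $H$ is a smooth prime divisor on a smooth variety $T$, if
$\Delta\geq 0$ does not contain $H$, and if $(H,\Delta|_H)$ is log canonical near a
point, then so is $(T,H+\Delta)$. Intersecting the divisors $\Div(\delta_{ij})$ one
at a time gives a chain of smooth varieties from $P$ down to $W$. Applying inversion
of adjunction along this chain, starting from $W$, shows that $(P,D)$ is log canonical
near every point of $W$.
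\end{proof}

We return to the proof of the theorem, and reduce all of the above modulo $p\gg 0$.
We claim that there are maps
\begin{equation}\label{eq_chain}
\begin{gathered}
H^n(\cO_{X_p})\hookrightarrow H^n(\cO_{Z_p})\twoheadleftarrow H^n(\cO_{Y_p})
\hookrightarrow H^{\ell}\big(\cO_{W_p}(-G_p)\big),\\
H^{\ell}\big(\cO_{W_p}(-G_p)\big)\twoheadleftarrow H^{\ell}\big(\cO_{W_p}(-B_p)\big)
\hookrightarrow H^{M}\big(\cO_{P_p}(-D_p)\big)
\end{gathered}
\end{equation}
that commute with Frobenius and are injective or surjective as indicated. The first
is the reduction of the map in Lemma~\ref{embedding}. The second is surjective because
$\dim Y_p=n$. The fourth is induced by $\cO_{W_p}(-B_p)\subseteq\cO_{W_p}(-G_p)$, and
it is surjective because the quotient is supported in dimension $<\ell$.

The other two maps are given by Proposition~\ref{residue} below, once we check its
surjectivity hypothesis. For the fifth map we use the divisors $\Div(\delta_{ij})$
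and $B$. Since $\omega_P(D)\simeq\cO_P(1,\ldots,1)$, the hypothesis is the
surjectivity of (\ref{eq_restr}). For the third map we use $G_1,\ldots,G_r$ and the
zero divisor. The $j$-th term in the Koszul resolution of $\omega_W(G)|_Y$ is a sum
of copies of $\cO_W(a,\ldots,a)$, with $a=(r-j)e-2$. In every characteristic, its
$j$-th cohomology group vanishes for $1\leq j\leq r$: if $j<r$, then $a\geq -1$, and
if $j=r$, then $H^r(W,\omega_W)=0$ because $r<\ell$. It follows that
$H^0(\omega_{W_p}(G_p))\to H^0(\omega_{W_p}(G_p)|_{Y_p})$ is surjective. This proves
the claim.

Let $V$ be the part of multidegree $(-3,\ldots,-3)$ of the module $E$ for the
variables of $g$. It has a basis of monomials $v_1,\ldots,v_t$, with $t=2^M$. By the
\v{C}ech description of the cohomology of $\PP^1$ and the K\"unneth formula,
multiplication by $g_p$ identifies $V_p=V/pV$ with $H^M(\cO_{P_p}(-D_p))$. Under this
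identification Frobenius becomes the linear map $\Phi_p=g_p^{p-1}F$. If $p\gg 0$ is
not weakly ordinary for $X$, then (\ref{eq_chain}) shows that $\det\Phi_p=0$.

The kernel of $\Phi_p$ may depend on $p$, and our last step removes this dependence.
Let $f$ be the product of $t$ copies of $g$ in disjoint sets of variables, so that
$N=tM$. A product of log canonical pairs is log canonical, hence $f$ is admissible.
For the variables of $f$, the part of $E$ of multidegree $(-3,\ldots,-3)$ is
$V^{\otimes t}$, and $f_p^{p-1}F$ acts on its reduction as $\Phi_p^{\otimes t}$.
Therefore
$$\xi=\sum_{w\in S_t}{\rm sgn}(w)\,v_{w(1)}\otimes\dots\otimes v_{w(t)}
\quad\text{satisfies}\quad f_p^{p-1}F(\xi_p)=\det(\Phi_p)\,\xi_p.$$
Rename the pairs of variables $(x_i,y_i)$, for $1\leq i\leq N$. After interchanging
$x_i$ and $y_i$ for some values of $i$, we have
$v_1\otimes\dots\otimes v_t=\prod_ix_i^{-2}y_i^{-1}$. Every other monomial of $E$ of
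this multidegree is killed by $x_1\cdots x_N$. Hence
$x_1\cdots x_N\,\xi=\prod_i(x_iy_i)^{-1}$, as required.
\end{proof}

The next proposition plays the role of the lemma on complete intersections in
\cite{Mu}. We need a version that allows divisors which are not ample.

\begin{proposition}\label{residue}
Let $P$ be a smooth projective variety of dimension $M$ over $\FF_p$, and let
$H_1,\ldots,H_r,B$ be effective divisors on $P$, with sum $D$. For $0\leq j\leq r$,
suppose that $Y_j=H_1\cap\dots\cap H_j$ has pure codimension $j$, and that none of its
irreducible components lies in $B_j=H_{j+1}+\dots+H_r+B$. If the restriction map
$$H^0(P,\omega_P(D))\to H^0(Y_r,\omega_P(D)|_{Y_r})$$
is surjective, then there is an injection
$H^{M-r}(\cO_{Y_r}(-B))\hookrightarrow H^M(\cO_P(-D))$ that commutes with Frobenius.
\end{proposition}

\begin{proof}
Each $Y_j$ is a local complete intersection. Hence $B_j$ restricts to an effective
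Cartier divisor on it, and adjunction gives
$\omega_{Y_j}(B_j)\simeq\omega_P(D)|_{Y_j}$. For $1\leq j\leq r$ we have an exact
sequence of ideal sheaves
$$0\to\cO_{Y_{j-1}}(-B_{j-1})\to\cO_{Y_{j-1}}(-B_j)\to\cO_{Y_j}(-B_j)\to 0,$$
whose maps commute with taking $p$-th powers. The connecting homomorphism
$$H^{M-j}(\cO_{Y_j}(-B_j))\to H^{M-j+1}(\cO_{Y_{j-1}}(-B_{j-1}))$$
thus commutes with Frobenius. Its Serre dual is, up to sign, the restriction map
$H^0(\omega_P(D)|_{Y_{j-1}})\to H^0(\omega_P(D)|_{Y_j})$. The composition of the $r$
connecting homomorphisms is therefore dual to a surjection.
\end{proof}

To pass from $\QQ$ to an arbitrary field we use a standard specialization argument,
cf.\ \cite[Proposition~5.3]{MS}.

\begin{lemma}\label{overQ}
If every smooth projective $\QQ$-scheme of pure positive dimension has infinitely many
weakly ordinary primes, then Conjecture~\ref{conj2} holds.
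\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $X_A$ be a model as in the conjecture, with $n\geq 1$,
and let $U\subseteq\Spec A$ be a nonempty open set. After shrinking $U$, we may assume
that $X_A$ is smooth and projective over $U$, of relative dimension $n$. A closed
point of $U_{\QQ}$ has a number field $K$ as its residue field, and it extends to a
morphism $\Spec\cO_K[1/m]\to U$ for some $m\geq 1$.

Let $X'$ be the pull-back of $X_A$ by this morphism, viewed as a projective scheme
over $\ZZ[1/m]$. By hypothesis, $X'_{\QQ}$ has a weakly ordinary prime $p\nmid m$ that
is unramified in $K$. The scheme $X'_p$ is a disjoint union of schemes
$X_s\times_{k(s)}\kappa$, with $s\in U$ closed and $\kappa$ a finite field. For any of
these $s$, Frobenius is injective on the finite group
$H^n(X_s,\cO_{X_s})\subseteq H^n(X'_p,\cO_{X'_p})$, and so it is bijective there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
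Conjecture~\ref{conj1} implies (i) by Lemma~\ref{multiplier}. Next, let $f$ be
admissible and $p\gg 0$. By (\ref{eq_mult}) and (\ref{eq_HY}) we have
$\tau(f_p^{2/3})=\prod_i(x_i,y_i)$, so the first $F$-jumping number of $f_p$ is at
most $2/3$. If the second one is $1$, then $\tau(f_p^{\lambda})$ is constant on
$[2/3,1)$, and this interval contains $1-1/p$. Thus (i) implies (ii).

By Theorem~\ref{precise} and Lemma~\ref{overQ}, (ii) implies Conjecture~\ref{conj2}.
Finally, Conjecture~\ref{conj2} implies Conjecture~\ref{conj1} by the main theorem of
\cite{MS}.
\end{proof}

\begin{remark}\label{rem_first}
Suppose that $f$ defines a log canonical divisor of multidegree $(2,\ldots,2)$ on
$(\PP^1)^N$. The computation in Lemma~\ref{multiplier} shows that the log canonical
threshold of $f$ is $1$. For such $f$, Conjecture~\ref{conj1} is exactly the assertion
that the $F$-pure threshold of $f_p$ is $1$ for infinitely many $p$.
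Theorem~\ref{main} says that the next multidegree, $(3,\ldots,3)$, already accounts for
the whole conjecture. Our construction cannot reach $(2,\ldots,2)$: the chain of
determinants uses up two of the three degrees, and the third is needed for $g_3$.
\end{remark}

\section{Proof of the quantitative result}

Let $h\in R=\ZZ[z_1,\ldots,z_N]$ be nonzero and vanish at the origin. For a nonzero
$\eta\in E$ and $p\gg 0$, put
$$\nu_p(h,\eta)=\max\{a\geq 0\mid h_p^aF(\eta_p)\neq 0\}.$$
Let $J=\Ann\eta$. Then $J_{\QQ}$ is $(z_1,\ldots,z_N)$-primary. Since $R\eta$ is a
finitely generated subgroup of the free abelian group $E$, we have $J_p=\Ann\eta_p$
for $p\gg 0$. From (\ref{eq_Fedder}) and (\ref{eq_HY}) we obtain, as in \cite{MTW},
\begin{equation}\label{eq_nu}
\frac{\nu_p(h,\eta)}{p}<c^J(h_p)\leq\frac{\nu_p(h,\eta)+1}{p},\qquad
\lim_{p\to\infty}\frac{\nu_p(h,\eta)}{p}=\lambda^J(h).
\end{equation}

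\begin{theorem}\label{precise2}
Let $X$ be a smooth projective $\QQ$-scheme of pure positive dimension. There is
$\gamma>0$ such that for every $N\gg 0$ we can find $h$ and $J$ in $N$ variables, as
in Theorem~\ref{main2}, with
$$\lambda^J(h)-c^J(h_p)\geq\frac{\gamma N}{p}$$
for every $p\gg 0$ that is not weakly ordinary for $X$.
\end{theorem}

This implies Theorem~\ref{main2}. Indeed, choose $N\gg 0$ with $C(N)<\gamma N$. The
hypothesis, applied to these $h$ and $J$, gives infinitely many weakly ordinary primes
for $X$, and Lemma~\ref{overQ} applies.

For the proof we need an elementary lemma. We denote by $\{x\}$ the fractional part
of $x$.

\begin{lemma}\label{random}
Let $Q\gg 0$ be an integer, and let $m$ be the product of the primes $\leq Q$. There
are positive integers $u_1,\ldots,u_{64Q}$, with sum at most $m/2$, such that
$$\sum_{j=1}^{64Q}\Big\{\frac{au_j}{m}\Big\}\geq\frac{Q}{64}$$
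for every $a$ prime to $m$ with $a\not\equiv 1\pmod m$.
\end{lemma}

\begin{proof}
Chebyshev's estimates give $m\leq 4^Q$ and $m/Q\to\infty$. Put $\theta=1/512$ and
$U=\lceil\theta m/Q\rceil$. We will choose the $u_j$ in $\{1,\ldots,2U\}$. Their sum
is then at most $128QU\leq m/4+128Q\leq m/2$.

Fix $a$ as in the statement, and call $u\in\{1,\ldots,2U\}$ \emph{good} if
$\{au/m\}\geq\theta$. We claim that at least a quarter of these $u$ are good. If
$a\equiv-1$, then all of them are. Otherwise $a\equiv\pm b$ with $1<b\leq m/2$, and
$b>Q$ because $b$ is prime to $m$. Let $v=\lceil\theta m/b\rceil\leq U$. We have
$\theta\leq vb/m\leq 1/2$. The upper bound is clear if $v=1$, while if $v\geq 2$, then
$b<\theta m$ and $vb<2\theta m$. Thus $av/m$ has distance at least $\theta$ from
$\ZZ$. It follows that for every $u\leq U$, one of $u$ and $u+v$ is good. This gives
at least $U/2$ good elements and proves the claim.

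Choose the $u_j$ independently and uniformly at random. The expected number of good
ones is at least $16Q$. By Hoeffding's inequality \cite{Ho}, the probability that
fewer than $8Q$ are good is at most $\exp(-2(8Q)^2/(64Q))=\exp(-2Q)$. There are at most
$4^Q$ residue classes $a$, and $4^Q\exp(-2Q)<1$. Hence some choice has at least $8Q$
good terms for every $a$. For this choice each sum is at least $8Q\theta=Q/64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise2}]
Take $f$ and $\xi$ as in Theorem~\ref{precise}. Let $N_0$ be the total number of
variables of $f$, and let $d$ be its total degree, so that $\xi$ has degree $-d$. Write
$\nu_p=\nu_p(f,\xi)$. Since $E$ vanishes in degree zero, we have $f\xi=0$ and
$\nu_p\leq p-1$. By (\ref{eq_mult}), the ideal $\cJ(f^{\lambda})$ does not kill $\xi$
for $\lambda<1$. Hence $\nu_p/p\to 1$ by (\ref{eq_nu}). Moreover, $\nu_p\leq p-2$ if
$p\gg 0$ is not weakly ordinary for $X$.

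Given $N\gg 0$, put $Q=\lfloor N/(N_0+64)\rfloor$ and $L=N-QN_0$, so that
$0\leq L-64Q<N_0+64$. Let $m$ and $u_1,\ldots,u_{64Q}$ be as in Lemma~\ref{random},
and put $u_j=1$ for $64Q<j\leq L$. Take $Q$ copies $(f_i,\xi_i)$ of $(f,\xi)$ in
disjoint sets of variables, and $L$ further variables $w_j$. In these $N$ variables,
let
$$g=\sum_{i=1}^Qf_i^m+\sum_{j=1}^Lw_j^m,\qquad
\eta=\prod_{i=1}^Q\xi_i\cdot\prod_{j=1}^Lw_j^{-u_j},\qquad
\lambda=\frac{Q+\sum_ju_j}{m}.$$
We have $\lambda<1$ for $N\gg 0$.

We compute $\nu_p(g,\eta)$ for $p\gg 0$ by the multinomial theorem, as one does for
diagonal hypersurfaces (cf.\ \cite{He}). Put
$$S_p=Q\Big\lfloor\frac{\nu_p}{m}\Big\rfloor+\sum_{j=1}^L\Big\lfloor\frac{pu_j}{m}\Big\rfloor,$$
and note that $S_p<\lambda p<p$. The module $E_p$ is the tensor product of the
corresponding modules for the separate sets of variables. Also, $m$ does not divide
$pu_j$. Hence $\prod_if_i^{ma_i}\prod_jw_j^{mb_j}\cdot F(\eta_p)$ is nonzero exactly
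when $a_i\leq\lfloor\nu_p/m\rfloor$ and $b_j\leq\lfloor pu_j/m\rfloor$ for all $i$ and
$j$. In the expansion of $g_p^aF(\eta_p)$, no term survives if $a>S_p$. If $a=S_p$,
exactly one term survives, and its multinomial coefficient is prime to $p$. Thus
$\nu_p(g,\eta)=S_p$.

Clearly $S_p/p\to\lambda$. We also have
$$\lambda p-S_p=Q\Big(\frac{p}{m}-\Big\lfloor\frac{\nu_p}{m}\Big\rfloor\Big)
+\sum_{j=1}^L\Big\{\frac{pu_j}{m}\Big\},$$
with both terms nonnegative. Suppose that $p$ is not weakly ordinary for $X$. If
$p\equiv 1\pmod m$, then $\nu_p\leq p-2$ gives
$\lfloor\nu_p/m\rfloor\leq(p-1)/m-1$, so the first term exceeds $Q$. If
$p\not\equiv 1\pmod m$, then the second term is at least $Q/64$ by
Lemma~\ref{random}. In both cases
\begin{equation}\label{eq_defect}
S_p\leq\lambda p-Q/64.
\end{equation}

It remains to make the singularity isolated. Give weight $1/(md)$ to the variables of
the $f_i$, and weight $1/m$ to the $w_j$. Then $g$ is homogeneous of weight $1$, and
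$F(\eta_p)$ is homogeneous of weight $-\lambda p$. Rename the variables
$z_1,\ldots,z_N$, and let
$$h=g+\sum_{k=1}^Nc_kz_k^{md(Q+1)},$$
with $(c_k)\in\ZZ^N$ general. By Bertini's theorem, the origin is the only singular
point of $V(h)\subset\AAA^N_{\QQ}$.

Each added monomial has weight at least $Q+1$. Therefore the component of weight
$a-\lambda p$ of $h_p^aF(\eta_p)$ is $g_p^aF(\eta_p)$, and all its other components
have weight at least $a+Q-\lambda p$. Since $E_p$ is concentrated in negative weights,
these other components vanish when $a\geq\lambda p-Q$. It follows that
$$S_p\leq\nu_p(h,\eta)\leq\max\{S_p,\ \lambda p-Q\}\quad\text{for all }p\gg 0.$$
Let $J=\Ann\eta$. Then (\ref{eq_nu}) gives $\lambda^J(h)=\lambda$. If $p\gg 0$ is not
weakly ordinary for $X$, then (\ref{eq_nu}) and (\ref{eq_defect}) give
$$\lambda^J(h)-c^J(h_p)\geq\frac{Q/64-1}{p}.$$
For $N\gg 0$ this is at least $\gamma N/p$, with $\gamma=1/(128(N_0+64))$.
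\end{proof}

\begin{remark}\label{rem_linear}
The linear growth in Theorem~\ref{precise2} is the largest possible, as one sees from
known results. Let $h$ and $J$ be as in Theorem~\ref{main2}, with $N\geq 2$, and let
$\nu(p)=\lceil p\,c^J(h_p)\rceil-1$. For $p\gg 0$, the integer $\nu(p)$ is a root
modulo $p$ of the Bernstein--Sato polynomial of $h$ at the origin \cite[\S 3]{MTW}.
The roots of this polynomial are rational \cite{Ka} and lie in $(-N,0)$
\cite[Theorem~0.4]{Sa}. Let $q$ be a common denominator for them. For $p\gg 0$ there
is then a root $-\alpha_p$ such that $(\nu(p)+\alpha_p)/p\in\frac{1}{q}\ZZ$. These
numbers converge to $\lambda^J(h)$, so they are eventually equal to it. We conclude
that $\lambda^J(h)-c^J(h_p)<\alpha_p/p<N/p$ for $p\gg 0$.

Consider now the supremum, over all such $h$ and $J$ in $N$ variables, of
$$\liminf_{p\to\infty}\ p\big(\lambda^J(h)-c^J(h_p)\big).$$
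If Conjectures~\ref{conj1} and \ref{conj2} hold, it is zero for every $N$. If they
fail, then there is $\gamma>0$ such that it lies between $\gamma N$ and $N$ for all
$N\gg 0$.
\end{remark}

\end{document}
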